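\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
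\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cub}{\mathrm{Cub}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Classifiers and the rectification of monoidal dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the rectification problem for dg categories with a tensor product. We prove that symmetric monoidal dg categories over a commutative ring $k$ model all symmetric monoidal $k$-linear $\infty$-categories if and only if $k$ is a $\QQ$-algebra. Over an arbitrary ring, the unit is the only obstruction: every homotopy coherent monoidal, braided or symmetric monoidal structure on a dg category is equivalent to a strict one with a weak unit. These results come from equivalences of homotopy theories, and the second holds for categories enriched in a general monoidal model category. The main step is to determine the fundamental groupoids of the mapping spaces in a freely generated monoidal $\infty$-category.
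\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Many tensor triangulated categories are constructed by $\infty$-categorical methods, and one would like to compute in them with complexes. If the tensor product is ignored this is always possible: dg categories over a commutative ring $k$, taken up to quasi-equivalence, are the same as $\infty$-categories enriched in the derived category $D(k)$ \cite{haugseng-rect}. A homotopy coherent monoidal, braided or symmetric monoidal structure on a dg category $A$ is an $E_d$-algebra structure, for $d=1,2,\infty$, in the $\infty$-category of dg categories. The \emph{rectification problem} asks whether, after replacing $A$ by a quasi-equivalent dg category, such a structure is given by a dg functor $A\otimes A\to A$ satisfying the classical axioms.

The usual rectification theorems for algebras over operads do not answer this, because the model category of dg categories is not monoidal \cite{toen}. One obstruction is well known. The endomorphisms of a strict unit commute strictly, while the endomorphisms of a coherent unit can form any $E_{d+1}$-algebra. To our knowledge it has been open whether there are other obstructions. This is so even for symmetric structures over a field of characteristic zero, where the known one disappears.

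The literature works around the problem in two ways. One can keep the hom-objects and weaken the product, to a Segal-type monoid \cite{kock-toen,shoikhet} or to a product that is associative up to zigzags \cite{schnurer}. Or one can keep the product and represent a monoidal $\infty$-category by a monoidal model category \cite{nikolaus-sagave,arakawa}, in which case the hom-objects have to be derived. Models which keep both are known in special cases, notably for modules over an $E_\infty$-ring \cite{ekmm,kriz-may}, where a cofibrant unit acts only up to weak equivalence.

We solve the problem in general. In Theorem \ref{thm:main} we prove that, for $d=1,2,\infty$, strict and coherent non-unital structures have equivalent homotopy theories. This holds for dg categories over any ring, and also for simplicial and spectral categories. It follows that every coherent unital structure has a strict model with a weak unit (Theorem \ref{thm:units}). In Theorem \ref{thm:rational} we prove that ordinary symmetric monoidal dg categories, with their strict units, model the coherent ones exactly when $k$ is a $\QQ$-algebra.

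Our method has parallels in Batanin and Berger \cite{batanin-berger} and in Batanin, De Leger and White \cite{quasi-tame}. They compute a free extension of an algebra from a \emph{classifier}, which is a categorical algebra freely generated by the data of the extension, and they filter the classifier by the number of new generators. The insight of \cite{quasi-tame} is that one should not insist on local terminal objects. What matters is the fundamental groupoid, and the obstructions are loops which permute the new generators. We take up this focus on loops one categorical level higher. Our classifier is the monoidal $\infty$-category freely generated by some objects and morphisms, and rectification depends on its mapping spaces. We prove that these have contractible components if no generator has empty source or target (Theorem \ref{thm:discrete}). If empty words are allowed then loops appear. In the symmetric case they form finite groups, which explains the role of $\QQ$. As in \cite{quasi-tame}, the results for individual polynomial monads are then assembled in a Grothendieck construction. We use none of the theorems of \cite{quasi-tame}.

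Several other ideas are borrowed. The proposal to weaken only the units is due to Simpson \cite{simpson} and was developed by Kock \cite{kock-weak}. Joyal and Kock \cite{joyal-kock} carried it out for the endomorphisms of the unit in a monoidal $2$-category. The semi-strictification theorems of Henry \cite{henry} and of Chanavat and Hadzihasanovic \cite{chanavat-hadz} are not enriched, and concern round composites, which do not include the tensor product of two morphisms. For $d=1$, Theorem \ref{thm:discrete} is a close relative of the pasting theorems of \cite{horr,chanavat}. For $d=\infty$ it is close to work of Kock \cite{kock-petri} and of Barkan and Steinebrunner \cite{barkan-steinebrunner}. Our proof, which also covers the braided case, follows the pattern of Garside's treatment of positive braids \cite{garside}. It rests on a flag condition like the one Farley used for diagram groups \cite{farley}.

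The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:classifiers} constructs the classifier and computes its homotopy type. Section \ref{sec:rect} proves the rectification theorem, first for a fixed set of generating objects and then globally. Section \ref{sec:applications} gives applications to weak units, dg enhancements and quotients. Section \ref{sec:strict-units} treats strict units, for which the relevant monad is no longer polynomial.

\section{Preliminaries} \label{sec:prelim}

We use the language of \cite{HA}. We write $\Spc$ for the $\infty$-category of spaces, and regard sets and groupoids as spaces. Fibers and colimits of spaces are always meant in the homotopical sense.

\subsection{Enriched $\infty$-categories}

For a symmetric monoidal $\infty$-category $\V$, let $\Cat(\V)$ be the $\infty$-category of small $\V$-enriched $\infty$-categories of Gepner and Haugseng. Its equivalences are the fully faithful and essentially surjective functors. If $\V$ is an ordinary category, $\Cat(\V)$ is the $(2,1)$-category of $\V$-categories. If $\V=\Spc$, it is the $\infty$-category of $\infty$-categories. We need the following facts from \cite[Sections 4 and 5]{gepner-haugseng} and \cite{haugseng-tensor}.

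\begin{enumerate}[(E1)]
\item $\Cat(\V)$ is symmetric monoidal. A symmetric monoidal functor $\phi:\V\to\V'$ induces a symmetric monoidal functor $\phi_*$, which applies $\phi$ to hom-objects.
\item If $\V$ is presentably symmetric monoidal then so is $\Cat(\V)$. If $\phi$ is a colimit-preserving symmetric monoidal functor between two such $\infty$-categories, then $\phi_*$ preserves colimits.
\item $\Cat(\V)$ is a reflective subcategory of the $\infty$-category of categorical algebras in $\V$. The unit of the reflection, called completion, is fully faithful and essentially surjective. For $\V$ as in (E2), the $\infty$-category $\Cat_O(\V)$ of categorical algebras with a fixed object set $O$ has sifted colimits, computed on hom-objects.
\end{enumerate}

\begin{lemma} \label{lem:sifted}
Let $\V$ be presentably symmetric monoidal and let $O$ be a set. Among $\V$-enriched $\infty$-categories with an $O$-indexed family of objects, consider those for which the family meets every equivalence class. They are closed under sifted colimits, and these colimits are computed on hom-objects.
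\end{lemma}

\begin{proof}
Completion is a functor from $\Cat_O(\V)$ to enriched $\infty$-categories with an $O$-indexed family. Its right adjoint restricts the hom-objects to the family. By (E3) the unit is an equivalence, and the counit is an equivalence exactly on the subcategory in question. So this subcategory is coreflective, hence closed under colimits, and is equivalent to $\Cat_O(\V)$.
\end{proof}

\subsection{Strict and coherent monoidal structures} \label{subsec:structures}

Fix $d\in\{1,2,\infty\}$. Until Section \ref{sec:strict-units}, $\Oo$ is the operad $E_d$ with its nullary operation removed, and $\FF$ is the free $\Oo$-algebra functor. For a set $S$, the objects of the groupoid $\FF(S)$ form the set $S^+$ of nonempty words in $S$. Its morphisms are identities, braids or permutations, according to the value of $d$.

\begin{definition}
A \emph{coherent $\Oo$-category} in $\V$ is an object of $\Coh(\V)=\Alg_{\Oo}(\Cat(\V))$.

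Let $\M$ be an ordinary symmetric monoidal category. A \emph{strict $\Oo$-category} in $\M$ is an $\M$-category $A$ with a strictly associative $\M$-functor $A\otimes A\to A$, together with a braiding if $d=2$ and a symmetry if $d=\infty$. With the functors that preserve this structure strictly, these form a category $\Str(\M)$. A \emph{prop} on a set $S$ is a strict $\Oo$-category whose semigroup of objects is $S^+$. Props on $S$ and the morphisms fixing $S$ form a category $\Prop_S(\M)$.
\end{definition}

By the classical coherence theorems, an object of $\Coh(\M)$ is a non-unital monoidal, braided or symmetric monoidal $\M$-category in the usual sense \cite{joyal-street}, \cite[Chapter 6]{fresse}. In particular there is a functor $\Str(\M)\to\Coh(\M)$.

Put $C=S^+\times S^+$. A prop on $S$ is a $C$-indexed collection of hom-objects, with binary operations (composition and tensor product) and constants (identities, braidings and their inverses). In each axiom every variable occurs once on each side. So props on $S$ are the algebras of a $C$-colored operad $T_S$ in sets. We write $T_S(K)$ for the free prop on a collection $K$.

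Now let $\V$ be presentably symmetric monoidal, and let $\Coh_S(\V)$ be the $\infty$-category of coherent $\Oo$-categories with an $S$-indexed family of objects. This is the $\infty$-category of objects under $\FF(S)$. Each word determines an object, so taking hom-objects gives a functor $U:\Coh_S(\V)\to\V^C$. Write $[V]$ for the enriched category freely generated by objects $0,1$ and a hom-object $V$ from $0$ to $1$. Then $U$ has a left adjoint $L$, given by the pushout
\begin{equation} \label{eq:pushout}
\xymatrix{
\FF\big(\coprod_{c\in C}\{0,1\}\big) \ar[r] \ar[d] & \FF\big(\coprod_{c\in C}[K(c)]\big) \ar[d] \\
\FF(S) \ar[r] & L(K).
}
\end{equation}
The left map sends the two objects indexed by $c=(w,w')$ to $w$ and $w'$.

\begin{lemma} \label{lem:L}
\begin{enumerate}[(a)]
\item If $\phi$ is as in \emph{(E2)}, then $\phi_*L(K)\simeq L(\phi K)$.
\item If $\V$ is an ordinary category, then $L(K)\simeq T_S(K)$.
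\end{enumerate}
Both equivalences respect the generators.
\end{lemma}

\begin{proof}
By (E2), $\phi_*$ preserves free algebras and colimits of algebras. So it preserves the pushout \eqref{eq:pushout}, which gives (a).

For (b), let $B\in\Coh_S(\V)$, and let $b_w$ be the left-bracketed product associated with a word $w$. By the coherence theorems the objects $B(b_w,b_{w'})$ form a prop $B_S$ with underlying collection $UB$. If $A$ is a prop, a morphism $A\to B$ in $\Coh_S(\V)$ is uniquely isomorphic to one which sends $w$ to $b_w$ and whose monoidal constraints are associators. The latter is a morphism of props $A\to B_S$. For $A=T_S(K)$ this is a morphism $K\to UB$.
\end{proof}

\subsection{Algebras over operads}

From now on $\M$ is a combinatorial symmetric monoidal model category with cofibrant unit, whose generating cofibrations have cofibrant domains. Examples are simplicial sets, symmetric spectra with the projective stable model structure, and the category $\Ch(k)$ of unbounded complexes with the projective model structure. We write $\M^c$ for the cofibrant objects, and $\V$ for the associated presentably symmetric monoidal $\infty$-category. The localization $\gamma:\M^c\to\V$ is symmetric monoidal. By (E1) it gives a functor
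\[
\gamma:\Str(\M^c)\to\Coh(\V).
\]
For $\M=\Ch(k)$, the functor $\gamma_*$ identifies $\Cat(\V)$ with the localization of dg categories at the quasi-equivalences \cite{haugseng-rect}.

Recall that the $\Sigma$-free colored operads in sets correspond to the finitary polynomial monads \cite{batanin-berger}.

\begin{theorem} \label{thm:operads}
Let $T$ be a $C$-colored operad in sets. Suppose that $T$ is $\Sigma$-free, or that $\M=\Ch(k)$ for a $\QQ$-algebra $k$. Then $\Alg_T(\M)$ has a transferred semi-model structure with functorial cofibrant replacement, and cofibrant algebras are entrywise cofibrant. Its localization is equivalent to the $\infty$-category of $T$-algebras in $\V$. In particular, the localization has sifted colimits, and its forgetful functor to $\V^C$ is conservative and preserves them. The left adjoint sends a cofibrant collection $K$ to the strict free algebra $T(K)$.
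\end{theorem}

The first case is \cite[Theorem 6.3.1]{white-yau} together with \cite[Section 7]{white-yau-smith}. For the second, see \cite{hinich-rect} and \cite[Sections 6 and 7]{pavlov-scholbach}.

\section{Classifiers for monoidal categories} \label{sec:classifiers}

In this section we compute the pushout \eqref{eq:pushout} when $\V=\Spc$ and $K$ is a collection of sets. Such a collection is a \emph{signature}, that is, a set $E$ with source and target maps $s,t:E\to S^+$. Composition is written in diagrammatic order throughout the section.

\subsection{The classifier of a signature}

We call $L(E)$ the \emph{classifier} of $E$. Monoidal functors out of it correspond to families of objects indexed by $S$, together with morphisms between their products indexed by $E$.

Let $\ac$ be the functor sending a simplicial space to the $\infty$-category it generates. It is left adjoint to the complete Segal nerve and preserves finite products \cite{rezk}. It sends inner anodyne maps of simplicial sets to equivalences \cite{joyal-tierney}.

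Form the analogue of \eqref{eq:pushout} in $\Oo$-algebras in simplicial spaces. Thus $Y$ is the pushout of $\FF(E\times\partial\Delta^1)\to\FF(E\times\Delta^1)$ along the map to the constant simplicial space $\FF(S)$. Since $\ac$ preserves colimits and finite products, we have $\ac(Y)\simeq L(E)$. Since $\Delta^1$ has $n$ nonconstant $n$-simplices, we have
\begin{equation} \label{eq:Y}
Y_n=\FF\big(S\sqcup (E\times\{1,\dots,n\})\big).
\end{equation}
So an $n$-simplex is a formal product of objects and generators, in which each generator is assigned one of $n$ times. Its $i$-th vertex is obtained by replacing $(e,j)$ with $t(e)$ if $j\le i$, and with $s(e)$ if $j>i$.

\subsection{Filtration by length}

The simplicial space $Y$ is not a Segal space. We will embed it in one and add the missing simplices in order of length.

A \emph{length} on an $\infty$-category $\Xx$ assigns a natural number to each homotopy class of morphisms, is additive under composition, and vanishes exactly on the equivalences. For a morphism $f$, let $J(f)$ be the $\infty$-category of factorizations $f=gh$. The two trivial factorizations are its initial and terminal objects. Let $J^\circ(f)$ be the full subcategory where both $g$ and $h$ have positive length.

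\begin{proposition} \label{prop:filtration}
Let $\Xx$ be an $\infty$-category with a length, such that every $J(f)$ is equivalent to a poset, and let $X$ be its complete Segal nerve. Let $Y\subset X$ be a simplicial subspace which is levelwise a union of components. Suppose that
\begin{enumerate}[(i)]
\item $Y_0=X_0$, and a simplex lies in $Y$ if and only if its long edge does;
\item $J^\circ(f)$ is weakly contractible for every edge $f$ not in $Y$.
\end{enumerate}
Then $\ac(Y)\to\Xx$ is an equivalence.
\end{proposition}

\begin{proof}
Let $X^{(m)}$ consist of $Y$ and all simplices whose long edge has length at most $m$. These are simplicial subspaces with union $X$, and $X^{(0)}=Y$.

Let $f$ have length $m\ge1$. The set of $n$-simplices of the nerve $NJ(f)$ is the fiber over $f$ of the long edge map $X_{n+2}\to X_1$. Deleting the two outer vertices gives a map $NJ(f)\to X$. The simplices which contain both the least and the greatest element of $J(f)$ form the fiber over $f$ of $X_n\to X_1$. The others form a simplicial subset $\partial NJ(f)$, and their images have long edges of length less than $m$. By (i), the square
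\[
\xymatrix{
\colim_f \partial NJ(f) \ar[r] \ar[d] & \colim_f NJ(f) \ar[d] \\
X^{(m-1)} \ar[r] & X^{(m)}
}
\]
is a levelwise pushout, where $f$ ranges over the space of edges of length $m$ not in $Y$. It is therefore enough to show that $\partial NJ(f)\subset NJ(f)$ is inner anodyne for these $f$.

For a simplicial set $B$, put $\langle B\rangle=\Delta^0\star B\star\Delta^0$ and $\partial\langle B\rangle=(\Delta^0\star B)\cup(B\star\Delta^0)$. To an inclusion $A\subset B$ associate the inclusion $\langle A\rangle\cup\partial\langle B\rangle\subset\langle B\rangle$. This turns any horn $\Lambda^n_i\subset\Delta^n$ into the inner horn $\Lambda^{n+2}_{i+1}\subset\Delta^{n+2}$. The inclusions which it turns into inner anodyne maps are closed under pushouts, transfinite composites and retracts, so they include all anodyne maps.

Take $B=NJ^\circ(f)$, and let $A$ be a vertex of $B$. By (ii), $A\subset B$ is anodyne. In
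\[
\partial NJ(f)=\partial\langle B\rangle\ \subset\ \langle A\rangle\cup\partial\langle B\rangle\ \subset\ \langle B\rangle=NJ(f)
\]
the first inclusion is a pushout of $\Lambda^2_1\subset\Delta^2$, and the second is inner anodyne.
\end{proof}

\begin{example}
Condition (ii) cannot be checked by looking for terminal objects. Take generators $u:a\to a$, $\delta:a\to aa$ and $\mu:aa\to a$, and let $f=(u\otimes\delta)(\mu\otimes u)$. A factorization of $f$ can begin with $u$ or with $\delta$, and can end with $\mu$ or with $u$. The poset $J^\circ(f)$ is contractible, but it has two minimal and two maximal elements. This parallels the difference between tame and quasi-tame monads in \cite{quasi-tame}.
\end{example}

\subsection{Blocks and moves}

Put $Z=Y_0=\FF(S)$, and for $r\ge0$ put
\[
P_r=\coprod_{n}\big(\Oo(r+n)\times S^n\big)_{h\Sigma_n}.
\]
This is the groupoid of words with $r$ numbered gaps. Filling the gaps defines a map $P_r\times Z^r\to Z$, and we let $B_r(x)$ be its fiber over $x\in Z$. A point of $B_1(x)$ is a \emph{block} of $x$. The word placed in the gap is the \emph{content} of the block. Filling in only some of the gaps gives forgetful maps between the spaces $B_r(x)$. Two blocks are \emph{disjoint} if they come from a point of $B_2(x)$.

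\begin{lemma} \label{lem:blocks}
The spaces $B_r(x)$ are sets. The map $B_r(x)\to B_1(x)^r$ is injective, and its image consists of the tuples of pairwise disjoint blocks. No block is disjoint from itself.
\end{lemma}

\begin{proof}
For $d=1$, an element of $B_r(x)$ is a list of $r$ disjoint nonempty intervals in the word $x$. For $d=\infty$, it is a list of $r$ disjoint nonempty sets of letters of $x$. In both cases the claims are clear.

For $d=2$, regard $x$ as a finite $S$-labeled subset of the plane. On automorphism groups, $P_r\times Z^r\to Z$ takes an outer braid and $r$ inner braids to their cabling. This homomorphism is injective. Indeed, deleting all strands outside one cable recovers its inner braid. If the inner braids are trivial, keeping one strand of each cable recovers the outer braid. The image is the stabilizer, in the group of label-preserving braids, of the isotopy class of the ordered system of discs around the cables. This is the standard decomposition of a reducible braid into tubular and interior braids \cite{gonzalez-wiest}. By the change of coordinates principle \cite[Section 1.3]{farb-margalit}, $B_r(x)$ is therefore the set of isotopy classes, relative to $x$, of lists of $r$ disjoint closed discs, each with at least one point of $x$ in its interior and none on its boundary.

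Such a disc cannot be isotoped off itself, since it contains a point of $x$. Two of them are disjoint exactly when their boundaries are disjoint and they share no point of $x$. A disc containing all of $x$ is unique up to isotopy and is disjoint from no other block. A disc containing a single point is determined by that point and can be made arbitrarily small. All other discs are bounded by essential curves in the punctured plane. If such curves are pairwise disjoint up to isotopy, their geodesic representatives are simultaneously disjoint. Moreover, a system of disjoint curves is determined up to isotopy by the classes of its members \cite[Section 1.2 and Lemma 2.9]{farb-margalit}. This proves the remaining claims.
\end{proof}

This is the only place where the value of $d$ and the absence of the empty word enter the computation.

A \emph{move} at $x$ consists of a block of $x$, a generator $e\in E$, and an isomorphism from the content of the block to $s(e)$. A \emph{comove} is defined in the same way, with $t(e)$ in place of $s(e)$.

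\begin{lemma} \label{lem:fibers}
The fiber over $x$ of the $i$-th vertex map $Y_n\to Z$ is a set. Its elements are the sequences $(\sigma_1,\dots,\sigma_n)$, where $\sigma_j$ is a finite set of comoves at $x$ for $j\le i$ and of moves at $x$ for $j>i$, and all the blocks that occur are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $E_{(n)}=E\times\{1,\dots,n\}$. By \eqref{eq:Y}, the part of $Y_n$ with $r$ generators is $(P_r\times E_{(n)}^r)_{h\Sigma_r}$. Before taking orbits, the vertex map is a composite
\[
P_r\times E_{(n)}^r\to P_r\times Z^r\to Z,
\]
where the first map applies $t$ or $s$ to each generator. By Lemma \ref{lem:blocks}, its fiber is the set of $r$-tuples of moves and comoves, with assigned times, whose blocks are pairwise disjoint. These blocks are distinct, so $\Sigma_r$ acts freely on the fiber.
\end{proof}

A \emph{cube} at $x$ is a finite set of moves at $x$ with pairwise disjoint blocks. Cubes form a poset $\Cub(x)$ under inclusion. By Lemma \ref{lem:fibers}, the $n$-simplices of $Y$ with initial vertex $x$ correspond to chains $\rho_1\subset\dots\subset\rho_n$ in $\Cub(x)$, where $\rho_j=\sigma_1\cup\dots\cup\sigma_j$. In particular a cube $\sigma$ is an edge from $x$ to a vertex $x\sigma$. For $\sigma\subset\rho$, the second edge of the corresponding $2$-simplex is a cube $\rho/\sigma$ at $x\sigma$, which ends at $x\rho$. The $3$-simplices give $(\rho'/\sigma)/(\rho/\sigma)=\rho'/\rho$. These identifications are canonical because the fibers are sets.

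\begin{lemma} \label{lem:residual}
For each $\sigma\in\Cub(x)$ there is a set $A_\sigma$ of moves at $x\sigma$ such that $\rho\mapsto\rho/\sigma$ is an isomorphism of posets
\[
\{\rho\in\Cub(x): \sigma\subset\rho\}\ \cong\ \{\tau\in\Cub(x\sigma):\tau\subset A_\sigma\}.
\]
\end{lemma}

\begin{proof}
Viewed from its final vertex, $\sigma$ is a set of comoves at $x\sigma$. Let $A_\sigma$ consist of the moves whose block is disjoint from the blocks of all these comoves. Apply Lemma \ref{lem:fibers} to the $2$-simplices with first edge $\sigma$. With $i=0$ we obtain the left side, and with $i=1$ the right side. On both sides, passing to a smaller cube means replacing some generators of the second edge by their sources. So the bijection respects the orders.
\end{proof}

\subsection{The homotopy type of the classifier}

Let $\Cc$ be the homotopy category of $\ac(Y)$. Considering maps from $Y$ to nerves of ordinary categories gives the following presentation. The category $\Cc$ is generated by the groupoid $Z$ and by one arrow for each point of $Y_1$. These arrows are natural with respect to isomorphisms in $Y_1$, degenerate edges are identities, and each $2$-simplex gives a relation $\rho=\sigma\,(\rho/\sigma)$. The relations preserve the number of generators. So this number is a length on $\Cc$, and the morphisms of length zero are those of $Z$.

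\begin{lemma} \label{lem:head}
For every $f:x\to z$ in $\Cc$ there is a cube $\hat f\in\Cub(x)$ with the following property. For $\sigma\in\Cub(x)$, the equation $\sigma g=f$ has a solution if and only if $\sigma\subset\hat f$, and the solution is then unique.
\end{lemma}

\begin{proof}
We use induction on the length $m$ of $f$. If $m=0$, take $\hat f=\varnothing$. Suppose $m\ge1$. Let $\mathbf q$ be the poset of pairs $(\sigma,g)$, where $\sigma\in\Cub(x)$ is nonempty and $g:x\sigma\to z$ has length $m-|\sigma|$. We put $(\sigma,g)\le(\rho,h)$ if $\sigma\subset\rho$ and $g=(\rho/\sigma)h$.

We first claim that composition is a bijection from $\pi_0(\mathbf q)$ to the set of morphisms $x\to z$ of length $m$. Such a morphism is represented by a word in isomorphisms and nondegenerate edges. The first edge, together with the isomorphisms before it, determines a cube $\sigma$ at $x$. The rest of the word determines $g$. A relation which splits the first edge in two replaces $(\sigma,g)$ by a comparable pair, and all other relations leave the pair unchanged. This defines the inverse bijection.

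Now fix $(\sigma,g)\in\mathbf q$. By Lemma \ref{lem:residual}, the elements above it correspond to pairs $(\tau,h)$ with $\tau\subset A_\sigma$ and $\tau h=g$. The morphism $g$ has length less than $m$, so by induction there is exactly one such pair for each subset $\tau$ of $\hat g\cap A_\sigma$. If $\tau\subset\tau'$, then $\tau h=g=\tau(\tau'/\tau)h'$, so $h=(\tau'/\tau)h'$ by uniqueness. Hence the choice $\tau=\hat g\cap A_\sigma$ gives a greatest element above $(\sigma,g)$.

Comparable elements have the same greatest element above them. So the component of $\mathbf q$ corresponding to $f$ has a greatest element, which we call $(\hat f,h)$. The elements of this component are then exactly the pairs $(\sigma,(\hat f/\sigma)h)$ with $\varnothing\ne\sigma\subset\hat f$. This proves the assertion for nonempty $\sigma$, and it is trivial for $\sigma=\varnothing$.
\end{proof}

\begin{theorem} \label{thm:discrete}
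For every signature $E$, the mapping spaces of the classifier $L(E)$ have contractible components. That is, $L(E)$ is equivalent to an ordinary category.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:filtration} to $\Xx=\Cc$, with complete Segal nerve $X$. Every morphism is a composite of cubes and isomorphisms. So, by Lemma \ref{lem:head}, $gh=gh'$ implies $h=h'$. Thus the undercategory $x/\Cc$ is equivalent to a poset, ordered by left divisibility, and $J(f)$ is the poset of left divisors of $f$.

For a cube $\rho$ we have $\rho\subset\hat\rho$, and so $\hat\rho=\rho$ by comparing lengths. Therefore $\Cub(x)$ is a full subposet of $x/\Cc$. Over the initial vertex $x$, the map $Y_n\to X_n$ is the inclusion of the chains in $\Cub(x)$ into the chains in $x/\Cc$. Since $Y_0=X_0$, the map $Y\to X$ is a levelwise inclusion of components.

For condition (i) it remains to see that a left divisor $g$ of a cube $\rho$ is a cube. We use induction on $|\rho|$. If $g$ has positive length, write $g=\sigma g'$ with $\sigma$ a nonempty cube. Then $\sigma\subset\rho$, and $g'$ divides $\rho/\sigma$. By induction $g'$ is a cube contained in $\rho/\sigma$. By Lemma \ref{lem:residual} it equals $\rho'/\sigma$ for some $\rho'$, and so $g=\rho'$ in $x/\Cc$.

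For condition (ii), suppose $f$ is not a cube. Then $\hat f$ belongs to $J^\circ(f)$, and $g\mapsto\hat g$ is an order-preserving map of $J^\circ(f)$ to itself. The inequalities $g\ge\hat g\le\hat f$ show that $J^\circ(f)$ is contractible. We conclude that $L(E)\simeq\ac(Y)\simeq\Cc$.
\end{proof}

\section{Rectification} \label{sec:rect}

In this section we pass from signatures to arbitrary collections, then to all props on $S$, and finally let $S$ vary.

\subsection{Polynomial monads for props}

\begin{proposition} \label{prop:free}
The operad $T_S$ is $\Sigma$-free. For every cofibrant collection $K\in\M^C$, the canonical map $L(\gamma K)\to\gamma T_S(K)$ is an equivalence.
\end{proposition}

\begin{proof}
We first treat a universal example. Let $\Sigma_C$ be the free symmetric monoidal groupoid on $C$, and let $\Uu$ be the $\infty$-category of presheaves of spaces on $\Sigma_C$ with Day convolution. Let $y\in\Uu^C$ be the collection whose value at $c$ is represented by $c$. Consider the full subcategories
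\[
\Ff\subset\Uu_0\subset\Uu
\]
of coproducts of representables and of presheaves of sets. Both are closed under Day convolution, since it is given by induction along injective homomorphisms of groups.

The functor $\colim:\Uu\to\Spc$ is symmetric monoidal and preserves colimits. It sends $y$ to the signature with one generator for each $c\in C$. By Lemma \ref{lem:L}(a) and Theorem \ref{thm:discrete}, every hom-object of $L(y)$ has a discrete colimit. A presheaf on a groupoid has a discrete colimit only if it is a coproduct of representables. So $L(y)$ is enriched in $\Ff$.

The functor $\pi_0:\Uu\to\Uu_0$ is also symmetric monoidal and preserves colimits, and it does not change the objects of $\Ff$. By both parts of Lemma \ref{lem:L}, $L(y)$ is therefore the strict free prop $T_S(y)$ formed in $\Uu_0$. The hom-objects of this prop are the presheaves $(c_1,\dots,c_n)\mapsto T_S(c_1,\dots,c_n;c)$. They lie in $\Ff$, which says that $T_S$ is $\Sigma$-free.

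Now $K$ determines colimit-preserving symmetric monoidal functors $\phi:\Uu_0\to\M$ and $\psi:\Uu\to\V$, sending $y$ to $K$ and to $\gamma K$ respectively. We have $\phi(\Ff)\subset\M^c$. On $\Ff$, the symmetric monoidal functors $\gamma\phi$ and $\psi$ preserve coproducts and agree on $\Sigma_C$. They are thus equivalent, by the universal property of the free coproduct completion \cite[Proposition 4.8.1.10]{HA}. Hence
\[
L(\gamma K)\simeq\psi_*L(y)\simeq\gamma\big(\phi_*T_S(y)\big)\simeq\gamma T_S(K).
\]
These equivalences respect the generators, so their composite is the canonical map.
\end{proof}

Let $\Pp_S\subset\Coh_S(\V)$ be the full subcategory of those $\Oo$-categories which are \emph{generated by $S$}, meaning that every object is equivalent to a word. A \emph{local equivalence} of props on $S$ is a morphism which is a weak equivalence on all hom-objects.

\begin{theorem} \label{thm:fixed}
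The functor $\gamma$ identifies $\Pp_S$ with the localization of $\Prop_S(\M^c)$ at the local equivalences. This is also the localization of $\Prop_S(\M)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:operads} applies to $T_S$ by Proposition \ref{prop:free}. Functorial cofibrant replacement shows that the two localizations agree. Call the result $\mathcal A_S$. Then $\gamma$ induces a functor $\mathcal A_S\to\Pp_S$ over $\V^C$.

The functor $U:\Pp_S\to\V^C$ is conservative, since every morphism in $\Pp_S$ is essentially surjective. Sifted colimits of $\Oo$-algebras are computed in $\Cat(\V)$ \cite[Corollary 3.2.3.2]{HA}. So Lemma \ref{lem:sifted}, with $O=S^+$, shows that $\Pp_S$ is closed under sifted colimits in $\Coh_S(\V)$ and that $U$ preserves them. By Proposition \ref{prop:free}, $L$ takes values in $\Pp_S$.

Thus $\mathcal A_S$ and $\Pp_S$ are both monadic over $\V^C$. By Proposition \ref{prop:free}, the functor between them preserves free objects. It is therefore an equivalence \cite[Corollary 4.7.3.16]{HA}.
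\end{proof}

\subsection{The Grothendieck construction}

A morphism of strict $\Oo$-categories is a \emph{weak equivalence} if it is a weak equivalence on hom-objects and is essentially surjective on homotopy categories. For $\M=\Ch(k)$ these are the quasi-equivalences. We denote this class by $W$.

\begin{theorem} \label{thm:main}
For $d=1,2,\infty$ there are equivalences of $\infty$-categories
\[
\Str(\M)[W^{-1}]\xleftarrow{\ \simeq\ }\Str(\M^c)[W^{-1}]\xrightarrow{\ \simeq\ }\Coh(\V),
\]
induced by the inclusion and by $\gamma$.
\end{theorem}

\begin{proof}
A map of sets $S'\to S$ induces a restriction functor $\Prop_S(\M)\to\Prop_{S'}(\M)$. Let $\Prop(\M)$ be the Grothendieck construction of these functors. Everything in the next two paragraphs applies equally to $\M^c$.

The forgetful functor $\Prop(\M)\to\Str(\M)$ has a right adjoint. It sends $A$ to the prop on $\mathrm{Ob}(A)$ whose hom-objects are those between the products of the given words. The unit and counit are fully faithful and essentially surjective. So it is enough to prove the theorem with $\Prop$ in place of $\Str$.

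Restriction preserves local equivalences. Hence inverting them in $\Prop(\M)$ gives a cartesian fibration over the category of sets, whose fibers are the localizations of the original fibers \cite[Proposition 2.1.4]{hinich-dk}. By Theorem \ref{thm:fixed}, the result is the same for $\M$ and for $\M^c$.

Let $\Pp$ be the $\infty$-category of triples consisting of a set $S$, a coherent $\Oo$-category, and an $S$-indexed family of objects which generates it. The fiber of $\Pp$ over $S$ is $\Pp_S$. Let $q:\Pp\to\Coh(\V)$ be the projection.

A morphism of $\Pp$ whose underlying functor is fully faithful is cartesian over the category of sets. Indeed, by monadicity it suffices to test this against the objects $L(K)$ of each fiber, and maps out of $L(K)$ depend only on hom-objects. It follows that $\gamma:\Prop(\M^c)\to\Pp$ preserves cartesian morphisms. By Theorem \ref{thm:fixed}, it identifies $\Pp$ with the cartesian fibration obtained above.

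Weak equivalences of props go to morphisms inverted by $q$. Conversely, a morphism inverted by $q$ is cartesian. It is therefore equivalent to the image of a cartesian morphism of props, and the latter is a weak equivalence. So it remains to show that $q$ is a localization at the class $W_q$ of morphisms which it inverts.

By \cite[Theorem 3.8]{mazel-gee}, $\Pp[W_q^{-1}]$ is obtained by applying $\ac$ to the simplicial space $[n]\mapsto|\Fun([n],\Pp)^{W_q}|$. Here the superscript denotes the subcategory of natural transformations with components in $W_q$. Consider the functor
\[
\Fun([n],\Pp)^{W_q}\longrightarrow\Fun([n],\Coh(\V))^{\simeq}.
\]
Its fiber over $\Cc_0\to\dots\to\Cc_n$ is the $\infty$-category of diagrams of sets $S_0\to\dots\to S_n$, equipped with a map to the diagram of spaces of objects, such that $S_i$ generates $\Cc_i$. This fiber is nonempty: choose generators for each $\Cc_j$, and let $S_i$ be the disjoint union of those with $j\le i$. It also has binary coproducts, so it is weakly contractible. As the target is an $\infty$-groupoid, the displayed functor is an equivalence on classifying spaces. Hence $\Pp[W_q^{-1}]\simeq\Coh(\V)$.
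\end{proof}

\section{Applications} \label{sec:applications}

We now bring back the units and specialize $\M$.

\subsection{Weak units}

The following is the homotopical form of the notion of unit studied in \cite{kock-units}.

\begin{definition}
A \emph{weak unit} in a strict $\Oo$-category $A$ is an object $e$ such that $e\otimes e$ is isomorphic to $e$ in the homotopy category, and the enriched functors $e\otimes-$ and $-\otimes e$ are weak equivalences.
\end{definition}

\begin{theorem} \label{thm:units}
For $d=1,2,\infty$, the $\infty$-category $\Alg_{E_d}(\Cat(\V))$ is equivalent to the subcategory of $\Str(\M)[W^{-1}]$ whose objects have weak units and whose morphisms preserve weak units. In particular, every $E_d$-monoidal $\V$-enriched $\infty$-category is equivalent, as such, to a strict $\Oo$-category with a weak unit.
\end{theorem}

\begin{proof}
Forgetting the unit identifies $E_d$-algebras with the subcategory of quasi-unital algebras and quasi-unital morphisms in $\Coh(\V)$ \cite[Theorem 5.4.4.5 and Corollary 5.4.4.7]{HA}. A quasi-unit is an object $e$ for which both $e\otimes-$ and $-\otimes e$ are homotopic to the identity. Every quasi-unit is a weak unit. Conversely, if $e$ is a weak unit then each of these functors is invertible in $\Cat(\V)$ and homotopic to its own square. It is therefore homotopic to the identity. Now apply Theorem \ref{thm:main}.
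\end{proof}

\subsection{Monoidal dg enhancements}

Take $\M=\Ch(k)$ for any commutative ring $k$. Theorem \ref{thm:units} applies, for example, to the perfect complexes on a $k$-scheme and, when $k$ is a field, to the stable module category of a finite group. Each has a dg enhancement with a strictly associative tensor product dg functor, a dg natural symmetry and a weak unit. The enhancement represents the whole $E_\infty$-structure.

Functors can be rectified at the same time as their targets.

\begin{corollary}
Let $A$ be a strict $\Oo$-category in $\Ch(k)^c$, and let $F:\gamma A\to\mathcal Q$ be an essentially surjective morphism of coherent $\Oo$-categories. Then $F$ is represented by strict morphisms $A\leftarrow A'\to Q$, of which the first is a quasi-equivalence.
\end{corollary}

\begin{proof}
With $S=\mathrm{Ob}(A)$, the functor $F$ is a morphism of $\Pp_S$. Let $A'$ be a cofibrant replacement of the prop associated with $A$. By Theorem \ref{thm:fixed}, some cofibrant prop $Q$ represents $\mathcal Q$, and $F$ is a morphism $A'\to Q$ in the homotopy category of props. Every prop is fibrant, so this morphism is represented by a strict one.
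\end{proof}

In particular, the quotient of a monoidal dg category by a tensor ideal has a strictly associative model, and the quotient functor can be taken strict. This should be compared with \cite{shoikhet}, where the quotient is a weak monoid.

\subsection{Other enrichments}

For simplicial sets, Theorem \ref{thm:units} says that every monoidal, braided or symmetric monoidal $\infty$-category is presented by a simplicial category with the corresponding strict structure and a weak unit. For symmetric spectra it gives the same statement for spectrally enriched $\infty$-categories.

We may also take for $\M$ the category of small categories with its canonical model structure. A braided monoidal category is an $E_2$-algebra in $\V$, so it defines an $E_1$-monoidal enriched category with one object. It therefore occurs as the category of endomorphisms of a weak unit in an otherwise strict monoidal $2$-category. This recovers, in our notion of weak unit, the theorem of Joyal and Kock \cite{joyal-kock}.

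\section{Strict units} \label{sec:strict-units}

In this section $\Oo$ is the unital operad $E_\infty$. Words may be empty, so $S^+$ is replaced by the free monoid on $S$. A strict $\Oo$-category is now a symmetric monoidal $\M$-category which is strictly associative and strictly unital. The constructions of Section \ref{subsec:structures} and the definition of $Y$ are unchanged. The operad $T_S$ is no longer $\Sigma$-free, and the classifier has loops.

\subsection{The classifier in the presence of a unit}

\begin{proposition} \label{prop:finite}
For every signature $E$, the mapping spaces of $L(E)$ are groupoids with finite automorphism groups.
\end{proposition}

\begin{proof}
We use the Segal space of processes of Kock \cite{kock-petri}, which we recall. A \emph{diagram} has a finite set of edges labeled by $S$ and a finite set of vertices labeled by $E$. A vertex labeled $e$ has a list of input edges spelling $s(e)$ and a list of output edges spelling $t(e)$. Each edge occurs at most once as an input and at most once as an output. The relation ``an output of $v$ is an input of $w$'' is required to have no cycles, so it generates a partial order on the vertices.

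Let $X_n$ be the groupoid of diagrams with an order-preserving map from the vertices to $\{1,\dots,n\}$. For $i\le j$, the part between times $i$ and $j$ has the vertices with values in $\{i+1,\dots,j\}$. Its edges are those which are neither inputs of earlier vertices nor outputs of later ones. This makes $X$ a simplicial groupoid, symmetric monoidal under disjoint union.

A diagram is recovered by gluing its consecutive parts, so $X$ is a Segal space. The diagrams without vertices are exactly the degenerate ones. Hence $X$ is complete, and the number of vertices is a length. For a diagram $f$, the category $J(f)$ is the poset of down-closed sets of vertices.

The diagrams with a single vertex define a symmetric monoidal map $Y\to X$. By \eqref{eq:Y}, it identifies $Y_n$ with the union of the components of $X_n$ in which no edge joins two vertices. This gives condition (i) of Proposition \ref{prop:filtration}. If $f$ is not in $Y$, the set $I_0$ of its minimal vertices belongs to $J^\circ(f)$. The inclusions $I\supset I\cap I_0\subset I_0$ then contract $J^\circ(f)$, which gives condition (ii).

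So $X$ is the complete Segal nerve of $L(E)$. Its mapping spaces are groupoids of diagrams with prescribed incoming and outgoing edges, and their automorphism groups are finite.
\end{proof}

\begin{example} \label{ex:bubble}
Let $S$ be empty and let $E$ have one element. Then a diagram is a finite set of vertices, and the endomorphism space of the unit is $\coprod_r B\Sigma_r$. Its loops permute the copies of the new generator, as in the non-quasi-tame examples of \cite{quasi-tame}.
\end{example}

\subsection{Symmetric monoidal dg categories}

\begin{theorem} \label{thm:rational}
For a commutative ring $k$ and $\M=\Ch(k)$, the following are equivalent.
\begin{enumerate}
\item $k$ is a $\QQ$-algebra.
\item The functor $\gamma:\Str(\M^c)\to\Alg_{E_\infty}(\Cat(D(k)))$ is a localization at the quasi-equivalences.
\item This functor is essentially surjective.
\end{enumerate}
When these hold, the localization of the category of all strict symmetric monoidal dg categories over $k$ is also $\Alg_{E_\infty}(\Cat(D(k)))$.
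\end{theorem}

\begin{proof}
Assume (1). We first prove that $L(\gamma K)\to\gamma T_S(K)$ is an equivalence for cofibrant $K$, following Proposition \ref{prop:free}. Form the universal example in presheaves of spaces on $\Sigma_C$. By Proposition \ref{prop:finite}, the colimit of each of its hom-objects is a groupoid with finite automorphism groups. The values of the hom-object are the fibers of a map from this groupoid to $\Sigma_C$, so they have the same property. In particular their rational homology is concentrated in degree zero.

Let $\Uu$ now be the $\infty$-category of presheaves on $\Sigma_C$ with values in $D(\QQ)_{\ge0}$. Let $\Uu_0$ consist of the presheaves of rational vector spaces, and let $y$ be the rational linearization of the universal collection. The subcategory $\Uu_0$ is closed under Day convolution. By Lemma \ref{lem:L}(a) applied to rational chains, $L(y)$ is enriched in $\Uu_0$. Applying Lemma \ref{lem:L} to $H_0:\Uu\to\Uu_0$ shows that $L(y)$ is the strict free prop $T_S(y)$.

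The collection $K$ determines a $\QQ$-linear, colimit-preserving symmetric monoidal functor $\phi:\Uu_0\to\Ch(k)$ with $\phi(y)=K$. By Maschke's theorem, every object of $\Uu_0$ is a retract of a sum of representables. So $\phi$ takes values in cofibrant complexes. Moreover, $\Uu$ is freely generated under sifted colimits by the objects of $\Uu_0$ of finite total dimension. The restriction of $\gamma\phi$ to these objects preserves finite sums, so it extends to a colimit-preserving symmetric monoidal functor $\psi:\Uu\to D(k)$. The functors $\psi$ and $\gamma\phi$ agree on $\Uu_0$, since both preserve filtered colimits. As before,
\[
L(\gamma K)\simeq\psi_*L(y)\simeq\gamma T_S(K).
\]
The proofs of Theorems \ref{thm:fixed} and \ref{thm:main} use only this equivalence and Theorem \ref{thm:operads}, whose second case now applies. They give (2) and the final assertion.

Clearly (2) implies (3). Assume (3), and let $\Cc$ be the $k$-linearization of the classifier in Example \ref{ex:bubble}. It is the symmetric monoidal enriched $\infty$-category freely generated by an endomorphism $x$ of the unit in degree zero. The homology of the endomorphisms of its unit is $\bigoplus_r H_*(\Sigma_r;k)$.

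Choose an equivalence $\Cc\simeq\gamma A$ with $A$ strict. A cycle representing $x$ gives a strict symmetric monoidal functor $k[x]\to A$, where the polynomial ring is regarded as a category with one object. The composite
\[
\Cc\longrightarrow\gamma(k[x])\longrightarrow\gamma A\simeq\Cc
\]
fixes $x$, so it is homotopic to the identity. Therefore $H_i(\Sigma_r;k)=0$ for all $i>0$ and all $r$. For each prime $p$, the group $H_{2p-3}(\Sigma_p;\ZZ)$ has a direct summand $\ZZ/p$. By the universal coefficient theorem $k/pk=0$, and so $k$ is a $\QQ$-algebra.
\end{proof}

\begin{remark}
For $d=1,2$, the weak units in Theorem \ref{thm:units} cannot in general be made strict over any nonzero ring. To see this, let $R$ be the free $E_{d+1}$-algebra in $D(k)$ on two generators of degree zero, regarded as an $E_d$-monoidal category with one object. In a strictly unital model, the endomorphisms of the unit would form a commutative dg algebra equivalent to $R$. The identity of $R$ would then factor through a polynomial ring in degree zero. This is impossible, because $H_d(R)$ contains $H_d(S^d;k)=k$.
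\end{remark}

Theorem \ref{thm:discrete} uses the operad only through Lemma \ref{lem:blocks}. A natural next step is to verify that lemma for other operads in groupoids, such as the framed little $2$-discs, in order to rectify balanced monoidal dg categories in the same way.

\begin{thebibliography}{99}

\bibitem{arakawa} K. Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem{barkan-steinebrunner} S. Barkan and J. Steinebrunner, \emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.

\bibitem{batanin-berger} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017).

\bibitem{quasi-tame} M. Batanin, F. De Leger and D. White, \emph{Quasi-tame substitudes and the Grothendieck construction}, arXiv preprint, 2023.

\bibitem{chanavat} C. Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.

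\bibitem{chanavat-hadz} C. Chanavat and A. Hadzihasanovic, \emph{Semi-strictification of $(\infty,n)$-categories}, arXiv:2507.00146.

\bibitem{ekmm} A. Elmendorf, I. Kriz, M. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{farb-margalit} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{farley} D. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology 42 (2003).

\bibitem{fresse} B. Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups, Part 1}, Amer. Math. Soc., 2017.

\bibitem{garside} F. A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969).

\bibitem{gepner-haugseng} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

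\bibitem{gonzalez-wiest} J. Gonz\'alez-Meneses and B. Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{horr} P. Hackney, V. Ozornova, E. Riehl and M. Rovelli, \emph{An $(\infty,2)$-categorical pasting theorem}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{haugseng-rect} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem{haugseng-tensor} R. Haugseng, \emph{On the tensor product of enriched $\infty$-categories}, arXiv preprint, 2023.

\bibitem{henry} S. Henry, \emph{Regular polygraphs and the Simpson conjecture}, arXiv:1807.02627.

\bibitem{hinich-rect} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

\bibitem{hinich-dk} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016).

\bibitem{joyal-kock} A. Joyal and J. Kock, \emph{Weak units and homotopy 3-types}, Contemp. Math. 431 (2007).

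\bibitem{joyal-street} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993).

\bibitem{joyal-tierney} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).

\bibitem{kock-weak} J. Kock, \emph{Weak identity arrows in higher categories}, arXiv:math/0507116.

\bibitem{kock-units} J. Kock, \emph{Elementary remarks on units in monoidal categories}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem{kock-petri} J. Kock, \emph{Whole-grain Petri nets and processes}, J. ACM 70 (2023).

\bibitem{kock-toen} J. Kock and B. To\"en, \emph{Simplicial localization of monoidal structures, and a non-linear version of Deligne's conjecture}, Compos. Math. 141 (2005).

\bibitem{kriz-may} I. Kriz and J. P. May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{mazel-gee} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

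\bibitem{nikolaus-sagave} T. Nikolaus and S. Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem{pavlov-scholbach} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).

\bibitem{rezk} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{schnurer} O. Schn\"urer, \emph{Six operations on dg enhancements of derived categories of sheaves}, Selecta Math. 24 (2018).

\bibitem{shoikhet} B. Shoikhet, \emph{Differential graded categories and Deligne conjecture}, Adv. Math. 289 (2016).

\bibitem{simpson} C. Simpson, \emph{Homotopy types of strict 3-groupoids}, arXiv:math/9810059.

\bibitem{toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

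\bibitem{white-yau} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).

\bibitem{white-yau-smith} D. White and D. Yau, \emph{Smith ideals of operadic algebras in monoidal model categories}, Algebr. Geom. Topol. 24 (2024).

\end{thebibliography}

\end{document}
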